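\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\un}[1]{\ensuremath{\,\mathrm{#1}}}

\begin{document}

\title{Provable Entropy at a Noise-Independent Rate from Hybrid Boolean Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a hybrid Boolean network of autonomous logic gates and clocked flip-flops can produce entropy at a rate that does not fall as its noise is made weaker. Each gate is modeled by a delay, a low-pass filter with time constant $\tau$, and a threshold. If the gates are monotone, a transition relayed through $m$ of them in time $t$ forces the flip-flop bits to carry $m-t/(\tau\ln 2)$ bits of min-entropy, less a constant that is logarithmic in the noise. We construct a ring of ten gates and two flip-flops that sustains such a transition indefinitely despite bounded delay errors and yields at least one bit per nine gate delays. With $280\un{ps}$ gates, 132 rings followed by fixed XOR nodes give $25.8\un{Gbit/s}$ with a Shannon entropy above $0.9998$ per bit. These figures are derived from the model and have not been measured.
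\end{abstract}

\maketitle

A cryptographic key is only as unpredictable as the physical source from which it is drawn. Statistical tests cannot establish this unpredictability, because deterministic algorithms also pass them. Current standards therefore ask for an entropy bound that is justified by an analysis of the source \cite{NIST90B,AIS31}.

For generators built from logic gates alone, such bounds usually rest on accumulated timing jitter \cite{BAU11,DAV25}. Designs with a stochastic model reach $1.15$ and $12.5\un{Mbit/s}$ on field-programmable gate arrays \cite{YAN18,GRU22} and $298\un{Mbit/s}$ on a custom chip \cite{PEE22}. For a given circuit, these guaranteed rates vanish with the jitter. Feedback can hold a transition at the sampling instant \cite{BOC04}, but this requires delay steps comparable to the jitter. Pulse shortening in a ring amplifies jitter geometrically, but only until the pulse collapses \cite{HAD15}.

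Chaos can remove the dependence on the noise level. Photonic sources reach very high rates, with an entropy that is estimated from data \cite{KIM21}. Analog circuits that iterate an expanding map admit proofs \cite{CAL05,KAL23}, but need amplifiers. Logic gates alone can also be chaotic \cite{ZHA09,CAV10,COH15,FAR19}. Rosin, Rontani, and Gauthier used this in a hybrid Boolean network (HBN), in which a clocked node reads a ring of 16 autonomous XOR and XNOR gates \cite{ROS13}. They obtained $100\un{Mbit/s}$ from one network and $12.8\un{Gbit/s}$ from 128, with statistical tests as the evidence for randomness. Rigorous upper bounds on the entropy of such logic networks are available \cite{WIL24}, but we know of no proven min-entropy rate for a generator based on Boolean chaos.

Here we prove such a rate, for an HBN in which the autonomous gates only stretch perturbations and the flip-flops do all of the folding, so that every fold is recorded in the output. First, we derive an entropy bound for monotone networks of any topology. Then, we construct a ten-gate ring and show that it meets the conditions of this bound at all times. Finally, we combine rings in parallel to obtain nearly uniform bits. The proven rate per gate is a fixed fraction of the gate bandwidth, however small the jitter is.

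We describe the gates by the Glass model with delays \cite{GLA73}, known in circuit theory as the exponential channel \cite{FUG14}. Gate $i$ has a voltage $x_i\in[0,1]$ and a Boolean output $X_i$, which is 1 when $x_i>1/2$. The voltage obeys
\begin{equation}\label{eq:gate}
\tau\dot x_i=-x_i+F_i(t).
\end{equation}
The drive $F_i$ is a Boolean function of delayed outputs $X_j(t-d_{ij})$, of clock signals, and of bits stored in flip-flops. The link delays $d_{ij}$ are positive and piecewise constant in time, so that each transition can have its own delay. A flip-flop may decide by any rule, but it must have settled whenever it affects a drive.

We measure time in units of $\tau\ln2$, the time that a gate at rest takes to switch. With $u=2^t$, Eq.~(\ref{eq:gate}) becomes
\begin{equation}\label{eq:u}
\frac{d(ux_i)}{du}=F_i .
\end{equation}

We call the network \emph{monotone} if each drive is nondecreasing in the autonomous outputs $X_j$, as it is for AND, OR, and buffer gates. The dependence on clocks and stored bits is unrestricted. We require only one source of noise: a falling transition is held back on a link for an extra random time $\xi\ge0$. Conditioned on the past and on all other delays, $\xi$ has a probability density of at most $1/\sigma$. Thus $\sigma$ measures the jitter.

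A \emph{relay} of this transition is a sequence of gates $j_1,\dots,j_m$, with repetitions allowed, that pass it on. The drive of $j_l$ falls at a time $s_l$ and stays at 0 until after its output falls at $t_l>s_l$. The fall at $s_l$ is caused by the arrival of the transition from $j_{l-1}$, or of the noisy transition if $l=1$. By this we mean that the link delay is constant near $s_l$ and that the drive would stay at 1 slightly longer if this one input did. Let $p_l=x_{j_l}(s_l)$. Equation~(\ref{eq:u}) gives $2^{t_l}=2p_l2^{s_l}$, and we define the gain of the relay as
\begin{equation}\label{eq:gain}
\Gamma=\prod_{l=1}^m\frac1{p_l}=2^{\,m-\sum_l(t_l-s_l)}\ \ge\ 2^{\,m-(t_m-s_1)} .
\end{equation}
A gate that has not charged fully thus switches early and amplifies timing errors. This is the pulse degradation that Ref.~\cite{CAV10} identified as the origin of Boolean chaos.

Our first result converts gain into entropy. \emph{Consider a monotone HBN, a gate $j$, a time interval $J$, and a number $g>0$. Let $E$ be the event that a relay with $\Gamma\ge g$ ends at gate $j$ in the interior of $J$. Let $\mathbf B$ be the string of new bits that act on the network up to the end of $J$. Then, for every string $\mathbf b$ and conditioned on the past,}
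\begin{equation}\label{eq:main}
\Pr(\mathbf B=\mathbf b\ \text{and}\ E)\le\frac{|J|}{\sigma g}.
\end{equation}

To prove this, fix the past and all delays except $\xi$. Open the feedback loop by forcing the flip-flops to deliver $\mathbf b$, whatever their inputs are. On the event $\mathbf B=\mathbf b$, the true trajectory coincides with that of the forced network. In the forced network, every voltage at every time is a nondecreasing function of $\xi$. Indeed, increasing $\xi$ keeps one link high for longer, higher inputs give higher drives, and higher drives give higher voltages. The claim follows by induction over time steps shorter than the smallest delay. Therefore,
\[
W(\xi)=\int_J X_j(t)\,dt
\]
is nondecreasing and takes values in $[0,|J|]$.

Now take a value of $\xi$ for which the forced network has a relay as in $E$, and increase it by a small $\delta_1$. Suppose that the drive of $j_l$ then stays at 1 until $s_l+\delta_l$, which is true for $l=1$. The perturbed voltage is at least $p_l$ at time $s_l$. By Eq.~(\ref{eq:u}), it satisfies $ux\ge2^{s_l}(p_l+2^{\delta_l}-1)$ from $s_l+\delta_l$ onward. The output of $j_l$ hence stays at 1 until $t_l+\delta_{l+1}$, where
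\[
2^{\delta_{l+1}}-1=(2^{\delta_l}-1)/p_l .
\]
No other input of the next gate has decreased, so its drive stays at 1 until $s_{l+1}+\delta_{l+1}$. After $m$ steps, we find
\[
W(\xi+\delta_1)-W(\xi)\ge\delta_{m+1}=\Gamma\delta_1+O(\delta_1^2).
\]
A nondecreasing function is differentiable almost everywhere, and the integral of its derivative is at most its total increase. The values of $\xi$ with $W'\ge g$ therefore have measure at most $|J|/g$. Multiplying by the density bound $1/\sigma$ gives Eq.~(\ref{eq:main}).

The reasoning is related to the data-rate theorem, according to which a controller needs a minimum bit rate to stabilize an unstable system \cite{TAT04}. It also extends the bound of Ref.~\cite{KAL23} for one-dimensional expanding maps. Monotonicity is what makes it apply to a network with arbitrary delays and memory, with no knowledge of an invariant measure. By Eq.~(\ref{eq:gain}), it remains only to build a network in which a transition keeps passing more than one gate per unit time.

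Our network is a ring of two stages with five gates and one flip-flop each. The stages share a clock period of 9 and operate half a period apart. Pass $k$ of the transition takes place in stage $k \bmod 2$, and we describe it in the local time $t-4.5k$, with $u$ defined accordingly. Let $X_0$ denote the output of gate 5 of the other stage. The drives are
\begin{equation}\label{eq:ring}
\begin{gathered}
F_1=L\vee(P\wedge X_0),\qquad F_2=X_1,\qquad F_3=X_2,\\
F_4=X_3\wedge\neg(B\wedge D),\qquad F_5=X_4\wedge\neg(B\wedge D),
\end{gathered}
\end{equation}
which are monotone. One period covers $1\le u<512$. The clock $L$ is high for $u<4$ and launches a new rising transition. The clock $P$ is high for $u<128$ and admits the falling transition of $X_0$, which occurs at $u=\psi$. The clock $D$ is high for $200\le u<352$.

The flip-flop samples $X_0$ and stores $B=0$ if $\psi<49$ and $B=1$ if $\psi>50$. In between, it may store either value. It has two time units, until $u=200$, to settle. The stored bits $B_k$ are the raw output. When the transition is late, $B=1$ and the clock $D$ briefly discharges gates 4 and 5. This dip makes them switch sooner.

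Each transition on each link into a gate, including the clock links, may have any positive delay up to $\log_2 1.02$. This range includes the jitter $\xi$, which we place on the link from $X_0$ to gate 1 in every pass. A delay multiplies $u$ by a factor $a\in[1,1.02]$, which can differ at each appearance below. For a time unit of $276\un{ps}$, the gate propagation times are $280\pm4\un{ps}$, centered on the value reported in Ref.~\cite{ROS13}.

Our second result concerns this ring. \emph{Start it from rest, with the first pulse of $L$ extended to $u=32$. For every choice of delays in the allowed range, it runs indefinitely. Any $n$ consecutive bits, conditioned on the entire analog history before them, have min-entropy}
\begin{equation}\label{eq:rate}
H_\infty\equiv-\log_2\max_{\mathbf b}\Pr(\mathbf B=\mathbf b)\ \ge\ \frac n2-\log_2\frac8\sigma .
\end{equation}

To prove this, let the output of gate $i$ rise at $u=2^i\rho_i$ and fall at $u=2^i\varphi_i$, and set $\rho_0=1$ and $\varphi_0=\psi$. We assume for now that, at each gate, the events of a pass occur in the following order: the drive rises, the output rises, the dip (if any) takes place without switching the output, the drive falls, and the output falls. Integrating Eq.~(\ref{eq:u}) between successive crossings of $x_i=1/2$ then gives
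\begin{align}
\rho_i&=a\rho_{i-1}-\varphi_i^{\rm old}/512,\label{eq:rho}\\
\varphi_i&=a\varphi_{i-1}-\rho_i-B\kappa_i,\label{eq:phi}\\
\psi^{\rm next}&=2^{5-4.5}\varphi_5=\sqrt2\,\varphi_5 .\label{eq:psi}
\end{align}
Here $\varphi_i^{\rm old}$ is the value of $\varphi_i$ one period earlier, and is zero in the first period. The term $\kappa_i$ is the length of the dip in $u$, divided by $2^{i-1}$. It vanishes for $i\le3$. The length lies between $352-204=148$ and $359.04-200=159.04$, so that
\[
18.5\le\kappa_4\le19.88,\qquad 9.25\le\kappa_5\le9.94 .
\]
Without delays and without the memory term $\varphi_i^{\rm old}$, these equations reduce to $\psi\mapsto\sqrt2\,(\psi-5-28.5B)$. The gates thus realize, in the variable $u$, the expanding map of a $\beta$-encoder \cite{DAU06} with $\beta=\sqrt2$. The proof below keeps both the delays and the memory.

\begin{table}[t]
\caption{\label{tab:bounds}Intervals that contain the crossing variables in every pass, for all allowed delays. They follow row by row from Eqs.~(\ref{eq:rho}) and (\ref{eq:phi}), with outward rounding. The upper limits for $\rho_i$ are $1.02^i$, rounded up.}
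\begin{ruledtabular}
\begin{tabular}{cccc}
$i$&$\rho_i$&$\varphi_i$ if $B=0$&$\varphi_i$ if $B=1$\\
\hline
0&$1$&$[19,\ 50]$&$[49,\ 75]$\\
1&$[0.85,\ 1.02]$&$[17.98,\ 50.15]$&$[47.98,\ 75.65]$\\
2&$[0.70,\ 1.05]$&$[16.93,\ 50.46]$&$[46.93,\ 76.47]$\\
3&$[0.54,\ 1.07]$&$[15.86,\ 50.93]$&$[45.86,\ 77.46]$\\
4&$[0.42,\ 1.09]$&$[14.77,\ 51.53]$&$[24.89,\ 60.09]$\\
5&$[0.31,\ 1.11]$&$[13.66,\ 52.26]$&$[13.84,\ 51.74]$\\
\end{tabular}
\end{ruledtabular}
\end{table}

We show by induction that every pass obeys Table~\ref{tab:bounds}. Suppose that $19\le\psi\le75$ and that each $\varphi_i^{\rm old}$ lies between zero and the largest entry in row $i$. This holds at the start, where the extended pulse acts as an input with $\psi=32$ and $B=0$. The lower limits for $\rho_i$ follow from Eq.~(\ref{eq:rho}) with $a=1$ and the largest $\varphi_i^{\rm old}$. The lower limits for $\varphi_i$ follow from Eq.~(\ref{eq:phi}) with $a=1$ and the largest $\rho_i$ and $\kappa_i$. The upper limits use the opposite extremes. The last row gives
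\[
19<13.66\sqrt2\le\psi^{\rm next}\le52.26\sqrt2<75,
\]
which restores the hypothesis.

The table also confirms the assumed order of events, so that no first violation of this order can occur. There are four conditions to check.

(i) Gate 1 receives a single pulse. The input $X_0$ rises at $u=\sqrt2\rho_5$, with $\rho_5$ from the preceding pass, and this transition arrives between $0.43$ and $1.61$. That is after $P$ has fallen in the previous period ($u\le0.255$) and before $L$ falls ($u\ge4$). The falling transition arrives between $19$ and $76.5$, when $L=0$ and $P=1$. Hence $F_1$ rises at $u=a$ and falls at $u=a\psi$.

(ii) Each output switches before its drive reverses. The previous fall precedes the rise of the drive if $\rho_i>\varphi_i^{\rm old}/512$, which holds because $0.31>77.46/512$. The output rises before the drive falls because $\varphi_{i-1}\ge14.77>2\rho_i$. All outputs have risen by $u=32\times1.11=35.52$, before the dip can begin.

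(iii) The dip ends before the falling transition arrives. It ends by $u=359.04$. When $B=1$, the transition reaches gate 4 at $u\ge8\times45.86=366.88$ and gate 5 at $u\ge16\times24.89=398.24$.

(iv) The dip does not switch an output. By Eq.~(\ref{eq:u}), $ux_i$ is constant during the dip and is at least $200-35.52/2=182.24$. Hence $x_i\ge182.24/359.04>1/2$.

The rising and falling transitions on each link thus occupy disjoint windows of the clock period. Their separate delays are therefore described by a piecewise constant $d_{ij}(t)$, as the model requires.

We can now apply Eq.~(\ref{eq:main}) to the $n$ passes of a block. By (i)--(iv), the falling transition that enters gate 1 in the first of these passes is relayed with certainty through $m=5n$ gates. The relay starts at a local time of at least $\log_2 19$. It ends $n$ passes later, at a local time between $\log_2 19$ and $\log_2 75$. Because $75/19<4$, the end lies in the interior of a fixed interval $J$ of length 2. Equation~(\ref{eq:gain}) gives
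\[
\Gamma\ge2^{5n-4.5n}\times\frac{19}{75}>\frac{2^{n/2}}4 .
\]
Every string therefore has probability at most $8\times2^{-n/2}/\sigma$, which proves Eq.~(\ref{eq:rate}).

The ring delivers two raw bits per period, and hence at least one bit of min-entropy per nine time units. This is $402\un{Mbit/s}$ from ten gates. The jitter enters only through the constant in Eq.~(\ref{eq:rate}), which is about 11 bits per block for $\sigma=1\un{ps}$. A thousandfold weaker jitter costs ten more bits per block and leaves the rate unchanged.

The construction does not depend on the filter being the main source of delay. Known extra delays on the ring links are compensated by shifting the later clock edges by the same amounts. This lengthens the period and reduces the memory term in Eq.~(\ref{eq:rho}), while the bounds on $\sum_l(t_l-s_l)$ and $\Gamma$ are unchanged. With an extra delay $d$ per link, the ring yields one bit per time $9+10d$, which is less than ten gate propagation times.

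The raw bits are correlated. To obtain nearly uniform output, we run $M$ statistically independent rings and feed their simultaneous bits into clocked XOR nodes, as is done in linear correctors \cite{LAC08,DAV25}. The $w$ output bits of one half period are $\mathbf Y=G\,(B^{(1)},\dots,B^{(M)})^{T}$ modulo 2, where $G$ is a fixed $w\times M$ binary matrix. Let $\mathcal H$ denote all earlier raw bits, and let $H$ denote Shannon entropy.

If the stream of ring $r$ is stationary, Eq.~(\ref{eq:rate}) and the chain rule give $H(B^{(r)}|\mathcal H)\ge1/2$. Stationarity can be avoided by starting each ring a random number of half periods early. The offsets are chosen independently and uniformly from $1,\dots,n$, and may be made public as part of $\mathcal H$. Averaging the chain rule over the offset gives $H(B^{(r)}|\mathcal H)\ge1/2-n^{-1}\log_2(8/\sigma)$. In either case we have $H(B^{(r)}|\mathcal H)\ge0.4995$, provided that $n\ge2000\log_2(8/\sigma)$.

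Let $\mu_r$ be the conditional mean of $(-1)^{B^{(r)}}$ given $\mathcal H$. It depends only on the history of ring $r$. A bit with probabilities $(1\pm\mu)/2$ has entropy at most $(1-\mu^2)^{1/\ln4}$ \cite{TOP01}. This bound is concave in $\mu^2$, so Jensen's inequality gives
\[
\langle\mu_r^2\rangle\le1-0.4995^{\ln4}<q\equiv0.618 .
\]
For a binary row vector $y$, the conditional mean of $(-1)^{y\mathbf Y}$ is the product of $\mu_r$ over the support of $yG$. Parseval's identity then yields
\[
2^w\sum_{\mathbf z}\Pr(\mathbf Y=\mathbf z|\mathcal H)^2=\sum_y\ \prod_{r:(yG)_r=1}\mu_r^2 .
\]
Shannon entropy is at least $-\log_2$ of the sum of squared probabilities. Averaging over $\mathcal H$, with Jensen's inequality and the independence of the rings, we obtain
\begin{equation}\label{eq:xor}
H(\mathbf Y|\mathcal H)\ge w-\log_2\Big(1+\sum_{y\ne0}q^{|yG|}\Big),
\end{equation}
where $|yG|$ is the number of ones in $yG$.

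For a uniformly random matrix, each $yG$ with $y\neq0$ is uniform, so the sum in Eq.~(\ref{eq:xor}) has mean $(2^w-1)\times0.809^M$. Some fixed $G$ does at least as well as this mean. The entropy deficit is therefore exponentially small in $M$ for any fixed ratio $w/M\le0.3$. For $M=132$ and $w=32$, the mean is below $0.0031$, and the entropy per output bit exceeds $0.99985$. This is above the level of $0.9998$ set in Ref.~\cite{AIS31}. A candidate matrix can be checked by enumerating its $2^{32}$ row combinations.

To count four-input gates, we divide the 132 inputs into 44 triples. Four gates per triple form all XORs within it. Each output is then the XOR of at most 44 signals, which takes 15 gates. One pipelined layer thus needs at most $176+480=656$ gates, and we use one layer for each half period. Together with the rings, at most 2632 gates produce 64 bits per $2.484\un{ns}$, or $25.8\un{Gbit/s}$. This is $9.8\un{Mbit/s}$ per gate with proven entropy. For comparison, the 2176 gates of Ref.~\cite{ROS13} gave a measured $5.9\un{Mbit/s}$ per gate, limited by the readout. Thirty-nine copies, about $10^5$ gates in all, exceed $1\un{Tbit/s}$ in the model, the range that Ref.~\cite{ROS13} anticipated for a single chip.

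These guarantees hold for the stated model, and we have neither built nor simulated the circuit. The model replaces the sigmoidal gate response by a step and represents mismatch by delay errors alone. The worst-case tolerance of $\pm4\un{ps}$ per link is narrower than the $\pm10\un{ps}$ quoted in Ref.~\cite{ROS13}, so an implementation may need selected placement or trimming. The required precision, however, is a fixed fraction of $\tau$ and does not tighten as the jitter decreases. For unbounded jitter, the probability bound applies jointly with the event that the delays stay in range. The gate counts exclude flip-flops and the shared multiphase clock. Our proof does not apply to the XOR ring of Ref.~\cite{ROS13}, which is not monotone.

In conclusion, a monotone HBN that relays a transition faster than one gate per $\tau\ln2$ must record the excess speed as entropy in its flip-flops. A ring of ten gates does so indefinitely and yields at least half a bit of min-entropy per raw bit, at any nonzero noise level. Since a flip-flop stores at most one bit per cycle, this is within a factor of two of the most that its flip-flops can deliver. Boolean chaos can thus combine the speed of logic gates with an entropy guarantee that is not limited by their jitter.

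\begin{thebibliography}{99}
\bibitem{NIST90B} M. S. Turan \emph{et al.}, NIST Special Publication 800-90B (2018).
\bibitem{AIS31} M. Peter and W. Schindler, \emph{A Proposal for Functionality Classes for Random Number Generators}, version 3.0 (BSI, 2024).
\bibitem{BAU11} M. Baudet, D. Lubicz, J. Micolod, and A. Tassiaux, J. Cryptol. \textbf{24}, 398 (2011).
\bibitem{DAV25} N. David and E. Garrido, Cryptology ePrint Archive, Paper 2025/503.
\bibitem{YAN18} B. Yang, V. Ro\v{z}i\'c, M. Gruji\'c, N. Mentens, and I. Verbauwhede, IACR Trans. Cryptogr. Hardw. Embed. Syst. \textbf{2018}(3), 267.
\bibitem{GRU22} M. Gruji\'c and I. Verbauwhede, IEEE Trans. Circuits Syst. I \textbf{69}, 2435 (2022).
\bibitem{PEE22} A. Peetermans and I. Verbauwhede, IACR Trans. Cryptogr. Hardw. Embed. Syst. \textbf{2022}(4), 88.
\bibitem{BOC04} H. Bock, M. Bucci, and R. Luzzi, in \emph{CHES 2004} (Springer, 2004).
\bibitem{HAD15} P. Haddad, V. Fischer, F. Bernard, and J. Nicolai, in \emph{CHES 2015} (Springer, 2015).
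\bibitem{KIM21} K. Kim \emph{et al.}, Science \textbf{371}, 948 (2021).
\bibitem{CAL05} S. Callegari, R. Rovatti, and G. Setti, IEEE Trans. Signal Process. \textbf{53}, 793 (2005).
\bibitem{KAL23} C. Kalle, E. Verbitskiy, and B. Zeegers, arXiv:2303.13170.
\bibitem{ZHA09} R. Zhang \emph{et al.}, Phys. Rev. E \textbf{80}, 045202(R) (2009).
\bibitem{CAV10} H. L. D. de S. Cavalcante, D. J. Gauthier, J. E. S. Socolar, and R. Zhang, Phil. Trans. R. Soc. A \textbf{368}, 495 (2010).
\bibitem{COH15} S. D. Cohen, Phys. Rev. E \textbf{91}, 042917 (2015).
\bibitem{FAR19} E. Farcot \emph{et al.}, Chaos \textbf{29}, 043103 (2019).
\bibitem{ROS13} D. P. Rosin, D. Rontani, and D. J. Gauthier, Phys. Rev. E \textbf{87}, 040902(R) (2013); arXiv:1209.0142.
\bibitem{WIL24} B. W. Wild and R. Edwards, arXiv:2406.04435.
\bibitem{GLA73} L. Glass and S. A. Kauffman, J. Theor. Biol. \textbf{39}, 103 (1973).
\bibitem{FUG14} M. F\"ugger, R. Najvirt, T. Nowak, and U. Schmid, arXiv:1406.2544.
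\bibitem{TAT04} S. Tatikonda and S. Mitter, IEEE Trans. Autom. Control \textbf{49}, 1056 (2004).
\bibitem{DAU06} I. Daubechies, R. A. DeVore, C. S. G\"unt\"urk, and V. A. Vaishampayan, IEEE Trans. Inf. Theory \textbf{52}, 876 (2006).
\bibitem{LAC08} P. Lacharme, in \emph{Fast Software Encryption 2008} (Springer, 2008).
\bibitem{TOP01} F. Tops{\o}e, J. Inequal. Pure Appl. Math. \textbf{2}(2), Art. 25 (2001).
\end{thebibliography}

\end{document}
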